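\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\met}{Met}
\DeclareMathOperator{\card}{Card}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\begin{document}

\title[Rational-valued metrics]{Rational-valued metrics on spaces which are not ultrametrizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54E35, Secondary 54F45, 54C20, 03E55}
\keywords{Rational-valued metrics, Ultrametrics, Metrizable gauges, Extension of metrics, Measurable cardinals}

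\begin{abstract}
Assuming that a measurable cardinal exists, we construct a complete metric space in which all distances are rational and which is not strongly zero-dimensional. The same space carries a complete metric with values in any prescribed set that contains $0$ and is dense near $0$. Under the same assumption, we then determine the sets of distances which force ultrametrizability, and the linearly ordered Abelian groups which force strong zero-dimensionality. Finally, we show that Hausdorff's metric extension theorem fails for every proper dense subgroup of the real line.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The values of a metric can restrict its topology. De Groot \cite{dG} proved that a metrizable space is ultrametrizable if and only if it is strongly zero-dimensional. Broughan \cite{B1} showed that these are exactly the spaces which have a metric with values in $\{0\}\cup\{\,1/n\mid n\ge 1\,\}$. For later work on ranges of metrics, see \cite{B2,B3,DS,I3}. Sikorski \cite{Si} allowed the values to lie in a linearly ordered Abelian group. Ishiki \cite{I2} organized such metrics by the Archimedean classes of the group. When there is no least class, a metric can be replaced with a generalized ultrametric, and his study of retractions and extensions of metrics starts from this replacement.

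The first group to which this method does not apply is $\qq$. If all distances are rational, then the balls of irrational radius are clopen. So the space has a clopen base, and it is ultrametrizable if it is separable. In general a clopen base does not suffice, by the examples of Roy \cite{Ro} and Kulesza \cite{Ku}. This leaves the following question.
\begin{quote}
Is every metric space with rational distances ultrametrizable?
\end{quote}
To our knowledge, the question goes back to Broughan's work \cite{B2,B3} and has remained unanswered.

In the present paper, we answer it in the negative, assuming a measurable cardinal (Theorem \ref{thm:main}). In particular, a positive answer is not provable in ZFC unless measurable cardinals are inconsistent with ZFC. The example leads to three classifications, concerning sets of distances (Theorem \ref{thm:sets}), range groups (Theorem \ref{thm:groups}), and extension of metrics (Theorem \ref{thm:ext}).

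\subsection{Basic definitions}
A space is \emph{strongly zero-dimensional} if, for any two disjoint closed sets, some clopen set contains the first and misses the second. For metrizable spaces this is equivalent to having covering dimension at most $0$.

Let $G$ be a non-zero linearly ordered Abelian group. A \emph{$G$-metric} is a function $Z\times Z\to G$ satisfying the usual axioms of a metric. As in \cite{I2}, we write $\met(Z;G)$ for the set of $G$-metrics generating the topology of $Z$. The space $Z$ is \emph{$G$-metrizable} if this set is non-empty.

Two positive elements of $G$ lie in the same \emph{Archimedean class} if each is bounded by an integer multiple of the other. The classes are linearly ordered. If there is a least class, then $G$ has a smallest non-zero convex subgroup $G_0$. By H\"older's theorem, we may identify $G_0$ with a subgroup of $\rr$. This subgroup is dense in $\rr$ unless $G$ has a least positive element.

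In the terminology of \cite{I2}, a space \emph{possesses an infinite metrizable gauge} if it is $G$-metrizable for some non-zero $G$ with no least Archimedean class.

\begin{df}
A set $R\subseteq[0,\infty)$ with $0\in R$ is \emph{dense near $0$} if its closure contains $[0,\eta]$ for some $\eta>0$.
\end{df}

\subsection{Main results}
Our first result is the example.

\begin{thm}\label{thm:main}
Assume that there is a measurable cardinal. Then there exist a completely metrizable space $X$ and non-empty disjoint closed sets $A_0,A_1\subseteq X$ with the following properties.
\begin{enumerate}
\item For every set $R$ which is dense near $0$, the topology of $X$ is generated by a complete metric with values in $R$.
\item No clopen subset of $X$ contains $A_0$ and misses $A_1$.
\end{enumerate}
In particular, $X$ has a complete rational-valued metric, $X$ is not ultrametrizable, and the closed set $A_0\cup A_1$ is not a retract of $X$.
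\end{thm}

Broughan's theorem works because the set of distances has gaps arbitrarily close to $0$ (see also \cite{B3}). The next theorem says that no other condition on the set of distances can replace this one.

\begin{thm}\label{thm:sets}
Assume that there is a measurable cardinal. For $R\subseteq[0,\infty)$ with $0\in R$, the following are equivalent.
\begin{enumerate}
\item Every metric space with distances in $R$ is ultrametrizable.
\item Every complete metric space with distances in $R$ is ultrametrizable.
\item The set $R$ is not dense near $0$.
\end{enumerate}
\end{thm}

We next find the groups for which the reduction to generalized ultrametrics in \cite{I2} is always possible.

\begin{thm}\label{thm:groups}
Assume that there is a measurable cardinal. For a non-zero linearly ordered Abelian group $G$, the following are equivalent.
\begin{enumerate}
\item Every $G$-metrizable space is strongly zero-dimensional.
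\item Every $G$-metrizable space possesses an infinite metrizable gauge.
\item Either $G$ has a least positive element, or $G$ has no least Archimedean class.
\end{enumerate}
\end{thm}

Hausdorff \cite{Ha} proved that a compatible metric on a closed subset of a metrizable space extends to a compatible metric on the whole space. Ishiki \cite{I1} proved a version for ultrametrics with prescribed values. The extension results of \cite{I2} concern groups with no least Archimedean class. We settle the complementary case.

\begin{thm}\label{thm:ext}
Assume that there is a measurable cardinal. Let $G$ be a linearly ordered Abelian group with a least Archimedean class. Then the following are equivalent.
\begin{enumerate}
\item For every $G$-metrizable space $Z$, every closed $A\subseteq Z$, and every $e\in\met(A;G)$, some $D\in\met(Z;G)$ satisfies $D|_{A^2}=e$.
\item Either $G$ is isomorphic to $\rr$, or $G$ has a least positive element.
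\end{enumerate}
In particular, Hausdorff's theorem fails for rational-valued metrics.
\end{thm}

\begin{rmk}
We have not been able to remove the measurable cardinal, and we do not know whether an example exists in ZFC. The hypothesis enters only through Lemma \ref{lem:filter} and the fact that a measurable cardinal is inaccessible. Hypotheses of large cardinal strength appeared earlier in the dimension theory of metric spaces in Mr\'owka's work \cite{Mr}. We also do not know whether a rational-valued metric space can have covering dimension greater than $1$.
\end{rmk}

We describe the idea. Over each point $z$ of a metric space, we put many new points, each carrying a tag which locates $z$ up to a small error. Comparing tags gives rational-valued functions that detect closeness. A tag can be hidden among nearby tags by moving along a space of Erd\H{o}s type, and a clopen set cannot block all such moves. Hence a clopen set cannot distinguish between typical tags. We repeat this step infinitely often, starting from $[0,1]$. Every clopen subset of the limit then induces a clopen subset of $[0,1]$.

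Two ingredients are borrowed. Lemma \ref{lem:erdos} adapts Erd\H{o}s's argument \cite{Er} for the rational points of Hilbert space. Following a clopen set along typical sequences of ordinals is in the spirit of Kulesza's example \cite{Ku} and Levin's treatment of it \cite{Le}.

The paper is organized as follows. Section \ref{sec:pre} contains the combinatorial lemmas and a metrization result. In Section \ref{sec:constr}, we construct $X$ and its metrics. In Section \ref{sec:clopen}, we analyze its clopen subsets and prove Theorem \ref{thm:main}. The other theorems are proved in Section \ref{sec:appl}. Section \ref{sec:table} lists the symbols.

\section{Preliminaries}\label{sec:pre}

We denote by $\dd$ the set of dyadic rationals in $[0,1]$, and by $\|\cdot\|$ the supremum norm. The symbols $\lor$ and $\land$ mean maximum and minimum. Throughout, we put
\[
\varepsilon_n=2^{-n-5}.
\]

\subsection{Sequences of ordinals}
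Fix a measurable cardinal $\lambda$ and a normal $\lambda$-complete non-principal ultrafilter $U$ on $\lambda$. Let $\Omega$ be the set of strictly increasing sequences $\omega\to\lambda$. Since $\lambda$ is inaccessible, $\card(\Omega)=\lambda$.

For $y,w\in\Omega$, let $\Delta(y,w)$ be the least $j$ with $y(j)\neq w(j)$, and put $\Delta(y,y)=\infty$. We have
\[
\Delta(y',w)\ge\Delta(y,y')\land\Delta(y,w),
\]
with equality if the two numbers on the right are different. For all $y\in\Omega$ and $l<\omega$, some $w\in\Omega$ satisfies $\Delta(y,w)=l$.

\begin{df}
A subset of $\Omega$ is \emph{large} if, for some $H\in U$, it contains every member of $\Omega$ with range in $H$. A subset is \emph{positive} if it meets every large set.
\end{df}

\begin{lem}\label{lem:filter}
The following statements hold.
\begin{enumerate}
\item The intersection of fewer than $\lambda$ large sets is large. If a positive set is a union of fewer than $\lambda$ sets, then one of them is positive.
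\item If $\Lambda_0,\Lambda_1$ are positive and $N<\omega$, then there are $y_0\in\Lambda_0$ and $y_1\in\Lambda_1$ with $\Delta(y_0,y_1)\ge N$.
\item If $0<\card(Y)\le\lambda$, then there is a map $\ell\colon\Omega\to Y$ such that $\ell^{-1}(z)$ is positive for every $z\in Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (1) follows from the $\lambda$-completeness of $U$.

For (2), we use Rowbottom's theorem: every partition of $[\lambda]^N$ into finitely many pieces has a homogeneous set in $U$ \cite[Theorem 10.22]{Je}. It gives $H_a\in U$, for $a=0,1$, such that either all or none of the increasing $N$-tuples from $H_a$ begin a member of $\Lambda_a$. Since $\Lambda_a$ is positive, all of them do. Now take an increasing $N$-tuple from $H_0\cap H_1$.

For (3), partition $\{\,\delta<\lambda\mid \mathrm{cf}(\delta)=\omega\,\}$ into stationary sets $E_z$, $z\in Y$ \cite[Theorem 8.10]{Je}. Let $\ell(y)=z$ when $\sup y\in E_z$. If $H\in U$, then the limit points of $H$ form a closed unbounded set, so one of them belongs to $E_z$. It is the supremum of an increasing $\omega$-sequence from $H$.
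\end{proof}

\subsection{A space of Erd\H{o}s type}
Let $\EE$ be the set of non-decreasing sequences $t=(t_l)_{l<\omega}$ such that $t_l\in 2^{-l}\zz\cap[0,1]$ for all $l$. We give $\EE$ the metric $\|t-t'\|$. It is complete, and along a Cauchy sequence in $\EE$ each coordinate is eventually constant. We write $\mathbf 0$ for the zero sequence, and we put
\[
t_{-1}=0,\qquad h(t)=\sup_l t_l .
\]

\begin{lem}\label{lem:erdos}
If $V$ is a clopen subset of $\EE$ with $\mathbf 0\in V$, then there are $t\in V$ and $N<\omega$ with $t_N=1$.
\end{lem}
\begin{proof}
Put $t_0=0$. Suppose that $(t_0,\dots,t_n,t_n,\dots)\in V$. Let $t_{n+1}$ be the largest $q\in2^{-n-1}\zz\cap[t_n,1]$ such that $(t_0,\dots,t_n,q,q,\dots)\in V$. The sequences $(t_0,\dots,t_n,t_n,\dots)$ converge uniformly to $t=(t_l)_l$. Since $V$ is closed, $t\in V$.

Take $\delta>0$ such that $V$ contains the closed ball of radius $2\delta$ about $t$. Take $n$ with $h(t)-t_n<\delta$ and $2^{-n-1}<\delta$. If $h(t)<1$, let $q$ be the least member of $2^{-n-1}\zz$ greater than $h(t)$. If $h(t)=1$, let $q=1$. In both cases $(t_0,\dots,t_n,q,q,\dots)$ is within $2\delta$ of $t$, so $t_{n+1}\ge q$. As $t_{n+1}\le h(t)$, the first case is impossible. Thus $t_{n+1}=1$.
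\end{proof}

For $y\in\Omega$ and $t\in\EE$, define $u_{y,t}\colon\Omega\to\dd$ by
\[
u_{y,t}(y)=1,\qquad u_{y,t}(w)=t_{\Delta(y,w)}\quad(w\neq y).
\]

\begin{lem}\label{lem:profile}
Let $y,y'\in\Omega$ and $t,t'\in\EE$, and put $\delta=\|u_{y,t}-u_{y',t'}\|$.
\begin{enumerate}
\item If $i=\Delta(y,y')<\infty$, then $t_i\ge1-\delta$ and $t'_i\ge1-\delta$.
\item We have $\|t-t'\|\le\delta$, with equality if $y=y'$.
\item If $t_N=1$ and $\Delta(y,y')\ge N$, then $u_{y,t}=u_{y',t}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), evaluate the two functions at $y'$ and at $y$.

For (2), put $i=\Delta(y,y')$. If $l<i$, take $w$ with $\Delta(y,w)=l$. Then $\Delta(y',w)=l$, so $|t_l-t'_l|\le\delta$. If $l\ge i$, then $t_l,t'_l\in[1-\delta,1]$ by (1). The equality for $y=y'$ is clear.

For (3), if $\Delta(y,w)<N$, then $\Delta(y',w)=\Delta(y,w)$. At all other $w$, both functions equal $1$.
\end{proof}

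\subsection{Metrics with prescribed values}
The next proposition produces a metric with prescribed values from dyadic-valued functions. These functions need not satisfy the triangle inequality.

\begin{prop}\label{prop:metr}
Let $\rho_0\le\rho_1\le\cdots$ be pseudometrics on a set $Z$. Let $X$ be the Hausdorff completion of $Z$ for the uniformity they generate. Suppose that symmetric functions $\varphi_n\colon Z^2\to\dd$, $n<\omega$, satisfy the following conditions:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(P\arabic{enumi})}}
\item $\varphi_n(x,x)=0$;
\item $|\varphi_n(x,z)-\varphi_n(x',z)|\le4\rho_{n+2}(x,x')$;
\item if $\varphi_n(x,x')<1$, then $\rho_n(x,x')<2\varepsilon_n$;
\item if $(x^\nu)$ and $(x'^\nu)$ are $\rho_{n+2}$-Cauchy sequences, then $\lim_\nu\varphi_n(x^\nu,x'^\nu)\in\dd$.
\end{enumerate}
Then, for every $R$ dense near $0$, the topology of $X$ is generated by a complete metric with values in $R$.
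\end{prop}
\begin{proof}
After rescaling, we may assume that $R\cap[0,1]$ is dense in $[0,1]$. Choose $r_n\in R$ with
\[
\tfrac{9}{10}(3/4)^n\le r_n\le(3/4)^n.
\]
Then $(r_n)$ is decreasing, $r_n/2\le r_{n+2}$, and $16\varepsilon_n\le r_{n+1}$.

There is an increasing $2$-Lipschitz map $g_n\colon\dd\to R$ with $g_n(0)=0$ and $g_n(1)=r_n$. Indeed, define it on the finite dyadic grids in turn. At each new midpoint, choose a value in $R$ so close to the average of the two neighboring values that all slopes remain in $(0,2)$. Put
\[
d(x,x')=\sup_n g_n(\varphi_n(x,x')).
\]
This function is symmetric and vanishes on the diagonal. By (P1)--(P3), for every $k$ we have
\begin{equation}\label{eq:equiv}
d\le r_k\lor8\rho_{k+2},\qquad\text{and}\qquad d(x,x')<r_k\ \Longrightarrow\ \rho_k(x,x')<2\varepsilon_k .
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
d(x,x')<r_{n+2}\ \Longrightarrow\ 8\rho_{n+2}(x,x')\le d(x,x').
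\end{equation}
If $d(x,x')=0$, then \eqref{eq:equiv} gives $\rho_{n+2}(x,x')=0$. Otherwise, take the largest $k$ with $d(x,x')<r_k$. Then $k\ge n+2$, and
\[
8\rho_{n+2}(x,x')\le8\rho_k(x,x')<16\varepsilon_k\le r_{k+1}\le d(x,x').
\]

To prove the triangle inequality, fix $n$. We show that
\[
g_n(\varphi_n(x,z))\le d(x,x')+d(x',z).
\]
This is clear if both terms on the right are at least $r_n/2$. So, by symmetry, assume $d(x,x')<r_n/2\le r_{n+2}$. Then (P2) and \eqref{eq:claim} give
\[
g_n(\varphi_n(x,z))\le g_n(\varphi_n(x',z))+8\rho_{n+2}(x,x')\le d(x',z)+d(x,x').
\]

Thus $d$ is a pseudometric. By \eqref{eq:equiv}, it generates the given uniformity, so it induces a complete compatible metric on $X$. Let two points of $X$ be represented by Cauchy sequences $(x^\nu)$ and $(x'^\nu)$. Since $0\le g_n\le r_n\to0$, condition (P4) shows that their distance is
\[
\sup_n g_n\Bigl(\lim_\nu\varphi_n(x^\nu,x'^\nu)\Bigr).
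\]
The terms belong to $R$ and tend to $0$. Hence the supremum is attained and belongs to $R$.
\end{proof}

\section{Construction of the space}\label{sec:constr}

\subsection{An inverse sequence}
We define non-empty pseudometric spaces $(Y_m,\rho_m)$ of cardinality at most $\lambda$. Let $Y_0=[0,1]$ with its usual metric.

Suppose that $Y_m$ has been defined. By Lemma \ref{lem:filter}, fix a map $\ell_m\colon\Omega\to Y_m$ with positive fibers. For $z\in Y_m$, put
\[
\Omega(z)=\{\,y\in\Omega\mid\rho_m(\ell_m(y),z)<\varepsilon_m\,\}.
\]
This set is positive, since it contains $\ell_m^{-1}(z)$. We have
\begin{equation}\label{eq:tag}
\Omega(z)\cap\Omega(z')\neq\emptyset\ \Longrightarrow\ \rho_m(z,z')<2\varepsilon_m .
\end{equation}
Define
\[
Y_{m+1}=\{\,(z,y,t)\mid z\in Y_m,\ y\in\Omega(z),\ t\in\EE\,\}.
\]
We call $(z,y,t)$ a \emph{child} of $z$, and we call $y$ its \emph{tag}. For $x=(z,y,t)$ and $x'=(z',y',t')$, put
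\[
\rho_{m+1}(x,x')=
\begin{cases}
\|u_{y,t}-u_{y',t'}\| & \text{if $z=z'$;}\\
\|u_{y,t}-u_{y',t'}\|\lor\rho_m(z,z')\lor h(t)\lor h(t') & \text{if $z\neq z'$.}
\end{cases}
\]
Here $z=z'$ means equality of elements of $Y_m$. We do not identify points at distance $0$ until we take the completion.

The function $\rho_{m+1}$ is a pseudometric. To see this, consider the function equal to $|h(t)-h(t')|$ when $z=z'$ and to $h(t)\lor h(t')$ otherwise. It is a pseudometric. By Lemma \ref{lem:profile}(2), $\rho_{m+1}$ is the maximum of this function, $\rho_m(z,z')$, and $\|u_{y,t}-u_{y',t'}\|$.

We write $z*y=(z,y,\mathbf 0)$. For $y\in\Omega(z)\cap\Omega(z')$, we have
\begin{equation}\label{eq:pure}
\rho_{m+1}(z*y,z'*y)=\rho_m(z,z').
\end{equation}

\begin{df}\label{df:X}
A \emph{thread} is a sequence $(x_m)_{m<\omega}$ such that $x_m\in Y_m$ and $x_{m+1}$ is a child of $x_m$. Let $Z_\infty$ be the set of threads. Evaluating $\rho_m$ at the $m$-th coordinates gives pseudometrics $\rho_0\le\rho_1\le\cdots$ on $Z_\infty$. Let $X$ be the Hausdorff completion of $Z_\infty$ for their uniformity.

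The map $(x_m)\mapsto x_0$ extends to a continuous map $f\colon X\to[0,1]$. Put $A_0=f^{-1}(0)$ and $A_1=f^{-1}(1)$.
\end{df}

Every point of every $Y_m$ lies on a thread. In particular, $A_0$ and $A_1$ are non-empty.

\begin{lem}\label{lem:cauchy}
Let $(z^\nu,y^\nu,t^\nu)_\nu$ be a Cauchy sequence in $Y_{m+1}$. Then $(z^\nu)$ is Cauchy in $Y_m$, and $(t^\nu)$ converges to some $t\in\EE$. Moreover:
\begin{enumerate}
\item if $(y^\nu)$ is not eventually constant, then $h(t)=1$;
\item if $h(t)>0$, then $(z^\nu)$ is eventually constant.
\end{enumerate}
\end{lem}
\begin{proof}
The convergence of $(t^\nu)$ follows from Lemma \ref{lem:profile}(2), and (1) follows from Lemma \ref{lem:profile}(1). The other statements follow from the definition of $\rho_{m+1}$.
\end{proof}

\subsection{One-sided comparison functions}
For $x=(z,y,t)$ and $x'=(z',y',t')$ in $Y_{m+1}$, put
\[
T(x,x')=
\begin{cases}
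\frac12\land u_{y',t'}(y) & \text{if $y\in\Omega(z')$;}\\
0 & \text{otherwise.}
\end{cases}
\]
The function $T$ takes values in $\dd\cap[0,\frac12]$. It is not symmetric, and we claim no continuity in its first variable.

\begin{lem}\label{lem:T}
With this notation, the following statements hold.
\begin{enumerate}
\item The function $T(x,\cdot)$ is $1$-Lipschitz on $Y_{m+1}$.
\item If $\rho_{m+1}(x,x')<\frac12$, then $T(x,x')=\frac12$.
\item If $T(x,x')>0$, then $\rho_m(z,z')<2\varepsilon_m$.
\item If $(x^\nu)$ is Cauchy in $Y_{m+1}$, then $\lim_\nu T(x,x^\nu)\in\dd$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $k_{x'}\colon\Omega\to[0,1]$ be equal to $u_{y',t'}$ on $\Omega(z')$ and to $0$ elsewhere. Thus $T(x,x')=\frac12\land k_{x'}(y)$, and $k_x(y)=1$.

Let $x''=(z'',y'',t'')$, and suppose that $\delta=\rho_{m+1}(x',x'')<\frac12$. We show that $\|k_{x'}-k_{x''}\|\le\delta$. This is clear if $z'=z''$. If $z'\neq z''$, then $h(t'),h(t'')\le\delta<1-\delta$, so $y'=y''$ by Lemma \ref{lem:profile}(1). Both functions then equal $1$ at $y'$ and lie in $[0,\delta]$ elsewhere. This proves the inequality. Since $0\le T\le\frac12$, statements (1) and (2) follow. Statement (3) follows from \eqref{eq:tag}.

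For (4), the limit exists by (1), so we may pass to subsequences. Write $x^\nu=(z^\nu,y^\nu,t^\nu)$. If $y\notin\Omega(z^\nu)$ infinitely often, the limit is $0$. So assume $y\in\Omega(z^\nu)$ for all $\nu$. If $\Delta(y,y^\nu)$ is constant, then $T(x,x^\nu)$ is eventually constant. In the remaining case, we may assume that $\Delta(y,y^\nu)$ tends to $\infty$ through finite values. Then $(y^\nu)$ is not eventually constant. By Lemma \ref{lem:cauchy}, $u_{y^\nu,t^\nu}(y)\to1$, and the limit is $\frac12$.
\end{proof}

\subsection{Symmetric comparison functions}
We use one more level to turn $T$ into a function that is Lipschitz in both variables. For $t,t'\in\EE$ and $j\in\omega\cup\{\infty\}$, put
\[
M_j(t,t')=\sup\{\,t_l\land(1-t'_{l-1})\mid l<\omega,\ l\le j\,\}.
\]
This number measures how far $t$ rises before $t'$ does. It is $1$-Lipschitz in each of $t$ and $t'$, it is non-decreasing in $j$, and it is at most $h(t)$.

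Let $x=(z,y,t)$ and $x'=(z',y',t')$ belong to $Y_{m+2}$, so that $z,z'\in Y_{m+1}$. For $j<\omega$, put
\[
B_j(x,x')=\bigl(M_j(t,t')\land T(z,z')\bigr)\lor\bigl(M_j(t',t)\land T(z',z)\bigr).
\]
Define
\[
S(x,x')=
\begin{cases}
B_{\Delta(y,y')}(x,x') & \text{if $y\neq y'$;}\\
\frac12 & \text{if $y=y'$.}
\end{cases}
\]
The function $S$ is symmetric and takes values in $\dd\cap[0,\frac12]$.

\begin{lem}\label{lem:Slip}
The function $S$ is $2$-Lipschitz in each variable with respect to $\rho_{m+2}$.
\end{lem}
\begin{proof}
Let $x,x'$ be as above, let $\tilde x=(\tilde z,\tilde y,\tilde t)$, and put $\delta=\rho_{m+2}(x,\tilde x)$. We must show that $|S(x,x')-S(\tilde x,x')|\le2\delta$. We may assume $\delta<\frac12$. We make three observations.

\emph{(a) For every $j<\omega$, we have $|B_j(x,x')-B_j(\tilde x,x')|\le\delta$.}

By Lemma \ref{lem:profile}(2), $\|t-\tilde t\|\le\delta$. This proves (a) if $z=\tilde z$. Suppose that $z\neq\tilde z$. Then $h(t),h(\tilde t)\le\delta$, so the first terms of $B_j(x,x')$ and $B_j(\tilde x,x')$ both lie in $[0,\delta]$. The second terms differ by at most $\delta$, by Lemma \ref{lem:T}(1).

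\emph{(b) If $t_i\ge1-\delta$ and $i\le j<\omega$, then $B_i(x,x')\le B_j(x,x')\le B_i(x,x')+\delta$.}

Indeed, for $l>i$ we have
\[
t_l\land(1-t'_{l-1})\le(t_i+\delta)\land(1-t'_{i-1})\le M_i(t,t')+\delta
\]
and
\[
t'_l\land(1-t_{l-1})\le1-t_i\le\delta .
\]

\emph{(c) If $t_i\ge\frac12$ and $y=y'$, then $B_i(x,x')=\frac12=S(x,x')$.}

By \eqref{eq:tag}, $\rho_{m+1}(z,z')<2\varepsilon_{m+1}<\frac12$. So $T(z,z')=T(z',z)=\frac12$ by Lemma \ref{lem:T}(2). Let $l\le i$ be least with $t_l\lor t'_l\ge\frac12$. Then $t_{l-1},t'_{l-1}<\frac12$. Hence $M_i(t,t')\lor M_i(t',t)\ge\frac12$, which proves (c).

Now put $i=\Delta(y,\tilde y)$. If $i=\infty$, or if $\Delta(y,y')<i$, then $\Delta(y,y')=\Delta(\tilde y,y')$. In this case the conclusion follows from (a) and the definition of $S$.

Otherwise $i$ is finite, and both $\Delta(y,y')$ and $\Delta(\tilde y,y')$ are at least $i$. Lemma \ref{lem:profile}(1) gives $t_i,\tilde t_i\ge1-\delta>\frac12$. Applying (b) and (c) to $x$ and to $\tilde x$, we obtain
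\[
0\le S(x,x')-B_i(x,x')\le\delta,\qquad0\le S(\tilde x,x')-B_i(\tilde x,x')\le\delta .
\]
Together with (a), this finishes the proof.
\end{proof}

\begin{lem}\label{lem:Slim}
If $(x^\nu)$ and $(x'^\nu)$ are Cauchy in $Y_{m+2}$, then $\lim_\nu S(x^\nu,x'^\nu)\in\dd$.
\end{lem}
\begin{proof}
The limit exists by Lemma \ref{lem:Slip}, so we may pass to subsequences. Write $x^\nu=(z^\nu,y^\nu,t^\nu)$ and $x'^\nu=(z'^\nu,y'^\nu,t'^\nu)$, with $t^\nu\to t$ and $t'^\nu\to t'$. Put $j_\nu=\Delta(y^\nu,y'^\nu)$. If $j_\nu=\infty$ infinitely often, the limit is $\frac12$. Hence we may assume that all $j_\nu$ are finite, and that they are constant or tend to $\infty$.

We first show that $M_{j_\nu}(t^\nu,t'^\nu)$ has a limit in $\dd$. If $j_\nu$ is constant, this sequence is eventually constant. If $j_\nu\to\infty$, it converges to $M_\infty(t,t')$. In that case $(y^\nu)$ and $(y'^\nu)$ are not both eventually constant, so $h(t)=1$ or $h(t')=1$ by Lemma \ref{lem:cauchy}. There are two possibilities.
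\begin{itemize}
\item For some $l$, we have $t_l\ge1-t'_{l-1}$. From this index on, the terms defining $M_\infty(t,t')$ are non-increasing. So the supremum is attained.
\item For all $l$, we have $t_l<1-t'_{l-1}$. Then $M_\infty(t,t')=h(t)$ and $h(t)+h(t')\le1$. So $h(t)\in\{0,1\}$.
\end{itemize}
In both cases the limit is in $\dd$.

Now consider $M_{j_\nu}(t^\nu,t'^\nu)\land T(z^\nu,z'^\nu)$. If $h(t)=0$, it tends to $0$. If $h(t)>0$, then $(z^\nu)$ is eventually constant by Lemma \ref{lem:cauchy}, and the limit is in $\dd$ by Lemma \ref{lem:T}(4). The other term of $B_{j_\nu}(x^\nu,x'^\nu)$ is treated symmetrically.
\end{proof}

\begin{prop}\label{prop:values}
For every $R$ dense near $0$, the topology of $X$ is generated by a complete metric with values in $R$.
\end{prop}
\begin{proof}
For threads $x=(x_m)$ and $x'=(x'_m)$, put
\[
\varphi_n(x,x')=1-2S(x_{n+2},x'_{n+2}).
\]
We check the hypotheses of Proposition \ref{prop:metr}. Condition (P1) is clear. Conditions (P2) and (P4) follow from Lemmas \ref{lem:Slip} and \ref{lem:Slim}.

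For (P3), suppose that $S(x_{n+2},x'_{n+2})>0$. If $x_{n+2}$ and $x'_{n+2}$ have the same tag, then \eqref{eq:tag} gives
\[
\rho_n(x,x')\le\rho_{n+1}(x,x')<2\varepsilon_{n+1}<2\varepsilon_n .
\]
Otherwise $T(x_{n+1},x'_{n+1})>0$ or $T(x'_{n+1},x_{n+1})>0$, and Lemma \ref{lem:T}(3) applies.
\end{proof}

\section{Clopen subsets}\label{sec:clopen}

\subsection{Typical values}
Fix a continuous map $\chi\colon Z_\infty\to\{0,1\}$. By a \emph{node} we mean an element of some $Y_m$. A node is \emph{settled with value $a$} if $\chi$ equals $a$ on all threads through it. The children of such a node are settled with the same value.

Let $x$ be a thread. By continuity, there are $n$ and $\delta>0$ such that
\begin{equation}\label{eq:nbd}
\text{every $z\in Y_n$ with $\rho_n(z,x_n)<\delta$ is settled with value $\chi(x)$.}
\end{equation}
This remains true when $n$ is increased. In particular, every thread contains a settled node. So the relation ``is a child of'' is well-founded on the unsettled nodes.

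\begin{df}
We define a partial function $c$ from the nodes to $\{0,1\}$ by well-founded recursion. If $z$ is settled with value $a$, put $c(z)=a$. If $z$ is unsettled, put $c(z)=a$ when the set
\begin{equation}\label{eq:large}
\{\,y\in\Omega\mid y\notin\Omega(z),\text{ or $c(z*y)$ is defined and equals $a$}\,\}
\end{equation}
is large. A node is \emph{regular} if $c$ is defined at it and at all its descendants.
\end{df}

Since $\Omega(z)$ is positive, at most one $a$ makes \eqref{eq:large} large. Whenever $c(z)=a$, the set \eqref{eq:large} is large, whether or not $z$ is settled. Settled nodes are regular, and children of regular nodes are regular.

\begin{lem}\label{lem:cont}
For every $m$, the function $c$ is continuous on the set of regular nodes of $Y_m$. In particular, it takes equal values at regular nodes at distance $0$.
\end{lem}
\begin{proof}
Let $z$ and $z_i$, $i<\omega$, be regular nodes of $Y_m$ with $\rho_m(z_i,z)\to0$. For $n\ge m$, let $I_n$ be the set of $i$ such that $\rho_m(z_i,z)<\varepsilon_k$ whenever $m\le k<n$. Each $I_n$ is cofinite in $\omega$.

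Starting with $z^m=z$ and $z_i^m=z_i$, we construct regular nodes $z^n\in Y_n$ and $z_i^n\in Y_n$, $i\in I_n$, such that
\[
c(z^n)=c(z),\qquad c(z_i^n)=c(z_i),\qquad\rho_n(z_i^n,z^n)=\rho_m(z_i,z).
\]
Suppose that this has been done for $n$. Intersect the sets \eqref{eq:large} belonging to $z^n$ and to all $z_i^n$, each taken with its own value of $c$. This countable intersection is large. So it contains some $y$ with $\ell_n(y)=z^n$. Then $y\in\Omega(z^n)$, and $y\in\Omega(z_i^n)$ for all $i\in I_{n+1}$. Put $z^{n+1}=z^n*y$, and put $z_i^{n+1}=z_i^n*y$ for $i\in I_{n+1}$. The values of $c$ are preserved by the choice of $y$, and the distances are preserved by \eqref{eq:pure}.

The nodes $z^n$ determine a thread $x$. Take $n\ge m$ and $\delta$ as in \eqref{eq:nbd}. Then $z^n$ is settled with value $\chi(x)$, and so is $z_i^n$ for all large $i$. Hence $c(z_i)=\chi(x)=c(z)$ for all large $i$.
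\end{proof}

The next proposition is the step in which tags are hidden.

\begin{prop}\label{prop:regular}
Every node is regular.
\end{prop}
\begin{proof}
We use well-founded induction. Let $z\in Y_m$ be an unsettled node whose children are all regular. We only need to show that $c(z)$ is defined. Suppose that it is not. Then both sets
\[
\Lambda_a=\{\,y\in\Omega(z)\mid c(z*y)=a\,\},\qquad a=0,1,
\]
are positive.

For $y\in\Omega(z)$, define $\gamma_y\colon\EE\to\{0,1\}$ by $\gamma_y(t)=c((z,y,t))$. By Lemma \ref{lem:profile}(2), the map $t\mapsto(z,y,t)$ is isometric. So $\gamma_y$ is continuous by Lemma \ref{lem:cont}.

There are fewer than $\lambda$ functions $\EE\to\{0,1\}$. By Lemma \ref{lem:filter}(1), for $a=0,1$ there are a positive set $\Lambda'_a\subseteq\Lambda_a$ and a continuous function $\gamma^a$ such that $\gamma_y=\gamma^a$ for all $y\in\Lambda'_a$. The set
\[
V=\{\,t\in\EE\mid\gamma^0(t)=0\text{ and }\gamma^1(t)=1\,\}
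\]
is clopen and contains $\mathbf 0$. By Lemma \ref{lem:erdos}, there are $t\in V$ and $N$ with $t_N=1$.

By Lemma \ref{lem:filter}(2), we can take $y_0\in\Lambda'_0$ and $y_1\in\Lambda'_1$ with $\Delta(y_0,y_1)\ge N$. Lemma \ref{lem:profile}(3) gives $u_{y_0,t}=u_{y_1,t}$. Therefore the regular nodes $(z,y_0,t)$ and $(z,y_1,t)$ are at distance $0$. But $c$ takes the values $0$ and $1$ at them. This contradicts Lemma \ref{lem:cont}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$, $A_0$, and $A_1$ be as in Definition \ref{df:X}. Statement (1) is Proposition \ref{prop:values}.

Suppose that a clopen set $W\subseteq X$ contains $A_0$ and misses $A_1$. Let $\chi$ be the indicator function of $W$ composed with the canonical map $Z_\infty\to X$, and let $c$ be the associated function. The node $0\in Y_0$ is settled with value $1$, and the node $1\in Y_0$ is settled with value $0$. By Proposition \ref{prop:regular} and Lemma \ref{lem:cont}, $c$ is defined and continuous on all of $Y_0=[0,1]$. This contradicts the connectedness of $[0,1]$, and proves (2).

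By (2), $X$ is not strongly zero-dimensional, so it is not ultrametrizable. If $r\colon X\to A_0\cup A_1$ were a retraction, then the clopen set $r^{-1}(A_0)$ would contradict (2).
\end{proof}

\section{Applications}\label{sec:appl}

In this section, $X$, $A_0$, and $A_1$ are as in Theorem \ref{thm:main}.

\subsection{Sets of distances}
\begin{proof}[Proof of Theorem \ref{thm:sets}]
The implication $(1)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(3)$ follows from Theorem \ref{thm:main}.

The implication $(3)\Rightarrow(1)$ is the familiar chain argument, which we include for completeness. For $n\ge1$, choose $0<a_n<b_n<1/n$ with $(a_n,b_n)\cap R=\emptyset$. Let $(Z,d)$ have distances in $R$. Write $x\sim_nx'$ if $x$ and $x'$ are joined by a finite chain with steps smaller than $b_n-a_n$. This is an equivalence relation with open classes. A chain starting at $x$ cannot cross the gap $(a_n,b_n)$, so $x\sim_nx'$ implies $d(x,x')\le a_n$. Assign to distinct points $x,x'$ the distance $2^{-n}$, where $n$ is least with $x\not\sim_nx'$. This gives a compatible ultrametric.
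\end{proof}

\subsection{Range groups}
Suppose that $G$ has a least Archimedean class and no least positive element. Then $G_0$ is dense in $\rr$, so $X$ has a compatible $G_0$-valued metric. Every positive element of $G$ is bounded below by a positive element of $G_0$. Therefore
\begin{equation}\label{eq:XG}
\met(X;G)\neq\emptyset\quad\text{for every such $G$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
The implication $(1)\Rightarrow(3)$ follows from \eqref{eq:XG}.

Assume (3). If $G$ has no least Archimedean class, then (2) holds by definition. If $G$ has a least positive element, then every $G$-metrizable space is discrete. Such a space has a two-valued compatible metric in any non-zero ordered group, so again (2) holds.

For $(2)\Rightarrow(1)$, let $d\in\met(Z;H)$, where $H$ is non-zero and has no least Archimedean class. Choose a decreasing transfinite sequence $(C_\alpha)$ of non-zero convex subgroups of $H$ with intersection $\{0\}$. The relations $d(x,x')\in C_\alpha$ are equivalence relations with open classes, and the classes of a point form a neighborhood base at it.

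Let $E,F\subseteq Z$ be disjoint closed sets. For $x\in Z$, take the least $\alpha$ such that the $\alpha$-th class of $x$ does not meet both $E$ and $F$, and call this class $P(x)$. If $x'\in P(x)$, then $P(x')=P(x)$. So these classes form an open partition of $Z$. The union of those which meet $E$ is clopen, contains $E$, and misses $F$.
\end{proof}

\subsection{Extension of metrics}
\begin{proof}[Proof of Theorem \ref{thm:ext}]
We first prove $(2)\Rightarrow(1)$. For $G\cong\rr$, this is Hausdorff's theorem \cite{Ha}. Suppose that $G$ has a least positive element $g$. Then $Z$ is discrete, and we may assume $A\neq\emptyset$. Take any map $r\colon Z\to A$ fixing $A$ pointwise. Put $\theta(x,x')=0$ if $x=x'$ or $x,x'\in A$, and $\theta(x,x')=g$ otherwise. Then
\[
D(x,x')=e(r(x),r(x'))+\theta(x,x')
\]
is the required extension.

Now assume that (2) fails. Then $G_0$ is dense in $\rr$. We divide the proof into two cases.

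\emph{Case 1} ($G_0=\rr$). Then $G\neq G_0$. Let $Z=[0,1]$ and $A=\{0,1\}$, and let $e(0,1)$ be a positive element of $G\setminus G_0$. If $D\in\met(Z;G)$ extended $e$, then $\{\,x\mid D(0,x)\in G_0\,\}$ would be a non-empty proper clopen subset of $[0,1]$. So $e$ has no extension.

\emph{Case 2} ($G_0\neq\rr$). By \eqref{eq:XG}, take $d\in\met(X;G)$. Fix a positive $g\in G_0$, and put $A=A_0\cup A_1$. Define $e=d\land g$ on $A_0^2\cup A_1^2$, and $e=2g$ on the remaining pairs of $A^2$. Since $A_0$ and $A_1$ are clopen in $A$, we have $e\in\met(A;G)$.

A proper subgroup of $\rr$ contains no interval, so there is a real number $s\in(g,2g)\setminus G_0$. Suppose that $D\in\met(X;G)$ extends $e$, and take $a\in A_0$. The set $\{\,v\in G_0\mid v<s\,\}$ is clopen in the order topology of $G$. Hence
\[
\{\,x\in X\mid D(a,x)\in G_0\text{ and }D(a,x)<s\,\}
\]
is clopen in $X$. It contains $A_0$ and misses $A_1$, contradicting Theorem \ref{thm:main}.
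\end{proof}

\section{Table of symbols}\label{sec:table}

\begin{center}
\begin{tabular}{|l|p{0.72\textwidth}|}
\hline
Symbol & Description\\
\hline\hline
$\met(Z;G)$ & The compatible $G$-metrics on $Z$.\\ \hline
$G_0$ & The smallest non-zero convex subgroup of $G$.\\ \hline
$\dd$, $\varepsilon_n$ & The dyadic rationals in $[0,1]$, and the number $2^{-n-5}$.\\ \hline
$\Omega$, $\Delta$ & The increasing sequences in $\lambda$, and the first index at which two of them differ.\\ \hline
$\EE$, $h(t)$ & The space of Erd\H{o}s type, and the supremum of $t\in\EE$.\\ \hline
$u_{y,t}$ & The function on $\Omega$ determined by $y$ and $t$.\\ \hline
$Y_m$, $\rho_m$ & The $m$-th level and its pseudometric.\\ \hline
$\Omega(z)$, $z*y$ & The tags allowed over $z$, and the child $(z,y,\mathbf 0)$.\\ \hline
$Z_\infty$, $X$ & The space of threads and its Hausdorff completion.\\ \hline
$T$, $S$ & The one-sided and the symmetric comparison functions.\\ \hline
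$c$ & The typical value of a continuous map $Z_\infty\to\{0,1\}$.\\ \hline
\end{tabular}
\end{center}

\end{document}
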